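\documentclass[reqno,a4paper]{article}

\usepackage{a4wide}
\usepackage[centertags]{amsmath}
\usepackage{amsfonts,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\title{A short proof of the Chern-Gauss-Bonnet formula for four-manifolds with ends and singular points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\providecommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\Rc}{\mathrm{Rc}}
\newcommand{\R}{\mathrm{R}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lap}{\triangle}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\dB}{\partial B}

\def\Xint#1{\mathchoice
   {\XXint\displaystyle\textstyle{#1}}
   {\XXint\textstyle\scriptstyle{#1}}
   {\XXint\scriptstyle\scriptscriptstyle{#1}}
   {\XXint\scriptscriptstyle\scriptscriptstyle{#1}}
   \!\int}
\def\XXint#1#2#3{{\setbox0=\hbox{$#1{#2#3}{\int}$}
     \vcenter{\hbox{$#2#3$}}\kern-.5\wd0}}
\def\dashint{\Xint-}

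\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{exam}[lemma]{Example}
\newtheorem{rem}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Chern-Gauss-Bonnet formula of Buzano and Nguyen for $4$-manifolds with finitely many conformally flat ends and singular points, under the original hypotheses of finite total $Q$ curvature and non-negative scalar curvature near the ends and singularities. On the conformal compactification, each end and each singular point adds a single Dirac mass to the Paneitz equation. An elementary inequality for logarithmic potentials on spheres identifies its weight with an isoperimetric deficit, and the formula follows by testing the equation against a constant.
\end{abstract}

\section{Introduction}\label{sect.intro}

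The total curvature of a closed surface is determined by its topology. When the surface has complete ends or singular points, each of them contributes a correction to the Gauss-Bonnet formula, and these corrections can be read off from the isoperimetric behaviour of the metric. This picture goes back to Cohn-Vossen \cite{CV35}, Huber \cite{H57} and Finn \cite{F65}; for conical points, see Troyanov \cite{T91}.\\

In dimension four, the role of the Gauss curvature is played by the $Q$ curvature
\begin{equation*}
Q_g:=-\tfrac{1}{12}\big(\Lap_g \R_g-\R_g^2+3\abs{\Rc_g}_g^2\big).
\end{equation*}
Chern's theorem \cite{Ch44} for a closed Riemannian $4$-manifold $(X,g_0)$ takes the form
\begin{equation}\label{eq.CGB}
32\pi^2\chi(X)=\int_X\big(\abs{W_{g_0}}_{g_0}^2+8Q_{g_0}\big)\,dV_{g_0},
\end{equation}
where $W$ is the Weyl tensor. If $g=e^{2u}g_0$, then $\abs{W_g}_g^2\,dV_g=\abs{W_{g_0}}_{g_0}^2\,dV_{g_0}$ and
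\begin{equation}\label{eq.Paneitz}
P_{g_0}u+2Q_{g_0}=2Q_ge^{4u},
\end{equation}
see \cite{P83,BO91}. The Paneitz operator $P_{g_0}$ is a formally self-adjoint differential operator which annihilates constants and equals $\Lap^2$ wherever $g_0$ is Euclidean. For a metric $g=e^{2w}\abs{dx}^2$ on an open subset of $\RR^4$, the $Q$ curvature and the scalar curvature are given by
\begin{equation}\label{eq.flat}
\Lap^2w=2Q_ge^{4w},\qquad -6\Lap e^w=\R_ge^{3w}.
\end{equation}

Chang-Qing-Yang \cite{CQY1,CQY2} extended \eqref{eq.CGB} to smooth manifolds with conformally flat ends, and Buzano-Nguyen \cite{BN1} allowed isolated singular points as well. The purpose of this article is to give a simpler proof of the main theorem of \cite{BN1}. We begin with its model case. Throughout, $B_r\subset\RR^4$ is the ball of radius $r$ about the origin, and $B=B_1$.

\begin{thm}[The model case, {\cite[Theorem 1.1]{BN1}}]\label{thm.R4}
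Suppose that $g=e^{2w}\abs{dx}^2$ is smooth on $\RR^4\setminus\{0\}$ and complete at infinity, that $\vol_g(B)$ and $\int\abs{Q_g}\,dV_g$ are finite, and that $\R_g\geq0$ near the origin and near infinity. Then
\begin{equation*}
\chi(\RR^4)-\frac{1}{4\pi^2}\int_{\RR^4}Q_g\,dV_g=\nu-\mu,
\end{equation*}
where $\nu$ and $1+\mu$ are the limits of $\vol_g(\dB_r)^{4/3}\big/\big(4(2\pi^2)^{1/3}\vol_g(B_r)\big)$ as $r\to\infty$ and as $r\to0$, respectively.
\end{thm}

The mechanism of our proof is already visible on a cone.

\begin{exam}
For $w=\alpha\log\abs{x}$ with $-1<\alpha\leq0$, we have $Q_g=0$ and $\R_g\geq0$ away from the origin, and the isoperimetric ratio above is identically $1+\alpha$. In the sense of distributions,
\begin{equation}\label{eq.fund}
\Lap^2\log\abs{x}=-8\pi^2\delta_0.
\end{equation}
Hence $\Lap^2w=-8\pi^2\mu\,\delta_0$, so the deficit $\mu=\alpha$ appears as the weight of a Dirac mass.
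\end{exam}

The general result concerns the following class of manifolds.

\begin{defn}\label{def.manifold}
A $4$-manifold $(M,g)$ has \emph{finitely many conformally flat complete ends and finite-area singular points} if it is obtained from a compact Riemannian manifold $N$ by attaching, along the components of $\partial N$, pieces $E_1,\ldots,E_k$ and $S_1,\ldots,S_\ell$ of the form
\begin{equation*}
(E_i,g)=(\RR^4\setminus B,\,e^{2e_i}\abs{dx}^2),\qquad (S_j\setminus\{p_j\},g)=(\overline{B}\setminus\{0\},\,e^{2s_j}\abs{dx}^2),
\end{equation*}
where each $E_i$ is complete at infinity and each $S_j$ has finite volume. The points $p_j$ belong to $M$, and $g$ is smooth away from them.
\end{defn}

\begin{thm}[Chern-Gauss-Bonnet formula with ends and singular points, {\cite[Theorem 1.6]{BN1}}]\label{thm.manifold}
Let $(M,g)$ be as in Definition \ref{def.manifold}. Suppose that $\int_M\abs{Q_g}\,dV_g<\infty$, and that $\R_g\geq0$ near each $p_j$ and near infinity in each $E_i$. Then the limits
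\begin{equation*}
\nu_i:=\lim_{r\to\infty}\frac{\big(\int_{\dB_r}e^{3e_i}\,d\sigma\big)^{4/3}}{4(2\pi^2)^{1/3}\int_{B_r\setminus B}e^{4e_i}\,dx},\qquad
\mu_j:=\lim_{r\to0}\frac{\big(\int_{\dB_r}e^{3s_j}\,d\sigma\big)^{4/3}}{4(2\pi^2)^{1/3}\int_{B_r}e^{4s_j}\,dx}-1
\end{equation*}
exist, and
\begin{equation}\label{eq.main}
\chi(M)-\frac{1}{32\pi^2}\int_M\big(\abs{W_g}_g^2+8Q_g\big)\,dV_g=\sum_{i=1}^k\nu_i-\sum_{j=1}^\ell\mu_j.
\end{equation}
\end{thm}

Let us compare our argument with the earlier ones. The proof in \cite{BN1}, like its higher-dimensional version \cite{BN2}, first settles the rotationally symmetric case by an ODE analysis. It then compares a so-called generalised normal metric with its spherical average, and shows by a singularity removal argument that the hypotheses force the metric to be of this type. To reach Theorem \ref{thm.manifold}, the result is localised by means of the boundary curvature of Chang-Qing \cite{CQ} and combined with the theorem of \cite{CQY2} for ends. The central estimate compares the mean of $e^{\lambda w}$ over a sphere with the exponential of the mean of $\lambda w$, and originates in \cite{F65,CQY1}. The simplest proofs of it that we know are due to Li \cite[Lemma 2.7]{Li} and Li-Xu \cite[Section 2]{LX}, for normal metrics on $\RR^n$. They use Jensen's inequality and Newton's formula \eqref{eq.Newton} below, after splitting the potential according to moving regions and the sign of $Q$.

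Here we estimate the \emph{product} of the spherical means of $e^{\lambda v}$ and $e^{-\lambda v}$ for a logarithmic potential $v$. For this product the kernel can be integrated exactly, so none of these splittings is required. We also keep the Paneitz equation as an identity of distributions on a closed manifold. This makes the rotationally symmetric case and the boundary curvature unnecessary, and it treats ends and singular points together. Apart from \eqref{eq.CGB}--\eqref{eq.flat}, we use only textbook analysis. In particular, no result of \cite{BN1,CQY1,CQY2} is assumed.\\

Several of the underlying ideas are borrowed. Applying Jensen's inequality to the normalised source of a potential is the device of Brezis-Merle \cite{BM91}. The product just mentioned is the one in Muckenhoupt's $A_2$ condition; for Muckenhoupt weights in the study of $Q$ curvature, see Wang \cite{W}. Lemma \ref{lemma.dirac} is a statement of B\^ocher type in the spirit of \cite{BL81,FKM}. The decomposition in the proof of Lemma \ref{lemma.average} is the local normal form of \cite{BN1}, where the duality between ends and singular points is also used, and Lemma \ref{lemma.ratio} follows the L'H\^opital argument of \cite{CQY1,BN1}. Integrating the Paneitz equation on a closed background is the approach of Fang-Ma \cite[Proposition 3.2]{FM}, modelled on \cite{T91}, for metrics which are assumed from the outset to be conical.\\

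The article has three further sections. Section \ref{sect.potential} contains the inequality for logarithmic potentials. In Section \ref{sect.ball}, we find the Dirac mass at a puncture and express its weight through isoperimetric ratios. Section \ref{sect.manifold} deduces Theorem \ref{thm.manifold}, and Theorem \ref{thm.R4} with it.

\section{Logarithmic potentials on spheres}\label{sect.potential}

We write $\bar u(r):=\dashint_{\dB_r}u\,d\sigma$ for the Euclidean mean of a function $u$ over $\dB_r$. For $y\in\RR^4$ we have
\begin{equation}\label{eq.Newton}
\dashint_{\dB_r}\abs{x-y}^{2}\,d\sigma(x)=r^2+\abs{y}^2,\qquad
\dashint_{\dB_r}\abs{x-y}^{-2}\,d\sigma(x)=\frac{1}{\max\{r,\abs{y}\}^{2}}.
\end{equation}
The first identity follows by expanding the square, and the second is Newton's theorem \cite[Theorem 9.7]{LL}. The key observation is that their product never exceeds $2$.

\begin{lemma}\label{lemma.potential}
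Let $f\in L^1(\RR^4)$ have bounded support and be bounded near $\dB_r$. Set
\begin{equation*}
v(x):=-\int_{\RR^4}\log\abs{x-y}\,f(y)\,dy,\qquad \eps:=\int_{\RR^4}\abs{f}\,dy.
\end{equation*}
Then, for every $\lambda>0$ with $\lambda\eps\leq2$,
\begin{equation*}
\abs{r\bar v'(r)}\leq\eps\qquad\text{and}\qquad \dashint_{\dB_r}e^{\lambda(v-\bar v(r))}\,d\sigma\leq2^{\lambda\eps/2}.
\end{equation*}
\end{lemma}

\begin{proof}
Near $\dB_r$, the function $v$ is $C^1$ and $\abs{\nabla v(x)}\leq\int\abs{x-y}^{-1}\abs{f(y)}\,dy$. By \eqref{eq.Newton} and the Cauchy-Schwarz inequality, the mean of $\abs{x-y}^{-1}$ over $\dB_r$ is at most $1/r$. This gives the first bound.

For the second, we may assume $\eps>0$. Let $s(y)$ be the sign of $f(y)$, and consider the probability measure $dm:=\eps^{-1}\abs{f}\,dy$. For $x,z\in\dB_r$, Jensen's inequality yields
\begin{equation*}
e^{2(v(x)-v(z))/\eps}=\exp\bigg(\int 2s(y)\log\frac{\abs{z-y}}{\abs{x-y}}\,dm(y)\bigg)\leq\int\bigg(\frac{\abs{z-y}}{\abs{x-y}}\bigg)^{2s(y)}dm(y).
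\end{equation*}
Now average over both $x$ and $z$. Whether $s(y)$ is $1$ or $-1$, the last integrand averages to the product of the two means in \eqref{eq.Newton}. Therefore
\begin{equation*}
\dashint_{\dB_r}e^{2v/\eps}\,d\sigma\cdot\dashint_{\dB_r}e^{-2v/\eps}\,d\sigma\leq2.
\end{equation*}
The second factor is at least $e^{-2\bar v(r)/\eps}$, again by Jensen's inequality. This proves the claim for $\lambda=2/\eps$, and H\"older's inequality gives it for smaller $\lambda$.
\end{proof}

\section{Metrics on the punctured ball}\label{sect.ball}

In this section, $g=e^{2w}\abs{dx}^2$ is a smooth metric on $\overline{B}\setminus\{0\}$ such that
\begin{equation}\label{eq.hyp}
F:=2Q_ge^{4w}\in L^1(B)\qquad\text{and}\qquad \R_g\geq0\ \text{ near the origin}.
\end{equation}
By \eqref{eq.flat}, $\Lap^2w=F$ away from the origin. We first determine what happens at the origin.

\begin{lemma}\label{lemma.dirac}
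We have $w\in L^1(B)$, and there is a number $\alpha\in\RR$ such that
\begin{equation}\label{eq.dirac}
\Lap^2w=F-8\pi^2\alpha\,\delta_0\qquad\text{as distributions on }B.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq.flat}, the positive function $U:=e^w$ is superharmonic on $\overline{B}_\rho\setminus\{0\}$ for some $\rho\in(0,1)$. For $\tau>0$, the function $U+\tau\abs{x}^{-2}$ is superharmonic as well and tends to $+\infty$ at the origin, so it is bounded below by $\min_{\dB_\rho}U>0$. Letting $\tau\to0$, we see that $w$ is bounded below.

Averaging $\Lap U\leq0$ over spheres gives $(r^3\bar U')'\leq0$. Hence $r^3\bar U'(r)\geq-C$ on $(0,\rho]$, and integration gives $\bar U(r)\leq Cr^{-2}$. By Jensen's inequality, $\bar w(r)\leq\log\bar U(r)\leq C+2\abs{\log r}$. Since $w$ is bounded below, the mean of $\abs{w}$ over $\dB_r$ is $O(\abs{\log r})$ as $r\to0$, and in particular
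\begin{equation}\label{eq.growth}
\int_{B_r}\abs{w}\,dx=o(r^3).
\end{equation}

Thus $T:=\Lap^2w-F$ is a distribution on $B$, supported at the origin. Fix $\eta\in C_c^\infty(B)$ equal to $1$ near the origin, and put $\eta_r(x):=\eta(x/r)$. If $\varphi\in C_c^\infty(B)$ satisfies $\varphi(0)=0$, then $\abs{\varphi}\leq Cr$ on $B_r$, and so $\abs{\Lap^2(\eta_r\varphi)}\leq Cr^{-3}$. Consequently,
\begin{equation*}
\abs{T(\varphi)}=\abs{T(\eta_r\varphi)}\leq Cr^{-3}\int_{B_r}\abs{w}\,dx+Cr\int_{B_r}\abs{F}\,dx\longrightarrow0\qquad\text{as }r\to0.
\end{equation*}
So $T$ annihilates every test function vanishing at the origin, which means that it is a multiple of $\delta_0$.
\end{proof}

Next, we show that on small spheres $g$ behaves on average like the cone $\abs{x}^{2\alpha}\abs{dx}^2$, up to a scale factor.

\begin{lemma}\label{lemma.average}
For every $\lambda>0$,
\begin{equation*}
\lim_{r\to0}r\bar w'(r)=\alpha\qquad\text{and}\qquad\lim_{r\to0}\,\dashint_{\dB_r}e^{\lambda(w-\bar w(r))}\,d\sigma=1.
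\end{equation*}
\end{lemma}

\begin{proof}
Let $f$ be equal to $F/8\pi^2$ on $B_\rho$ and zero elsewhere, and define $v$ and $\eps$ as in Lemma \ref{lemma.potential}. Since $F\in L^1(B)$, we have $\eps\to0$ as $\rho\to0$. Fix any $\rho\in(0,1)$ for which $\lambda\eps\leq2$. By \eqref{eq.fund} and \eqref{eq.dirac},
\begin{equation*}
h:=w-\alpha\log\abs{x}-v
\end{equation*}
satisfies $\Lap^2h=0$ as a distribution on all of $B_\rho$, so it is smooth there by Weyl's lemma. As $r\to0$, we therefore have $r\bar w'=\alpha+r\bar v'+O(r)$, and $w-\bar w=v-\bar v+O(r)$ uniformly on $\dB_r$. Lemma \ref{lemma.potential} now gives
\begin{equation*}
\limsup_{r\to0}\,\abs{r\bar w'(r)-\alpha}\leq\eps,\qquad \limsup_{r\to0}\,\dashint_{\dB_r}e^{\lambda(w-\bar w(r))}\,d\sigma\leq2^{\lambda\eps/2}.
\end{equation*}
The left hand sides do not depend on $\rho$, and the last mean is at least $1$ by Jensen's inequality. The lemma follows on letting $\rho\to0$.
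\end{proof}

It remains to relate $\alpha$ to the isoperimetric ratios. Set
\begin{equation*}
I(r):=\frac{\vol_g(\dB_r)^{4/3}}{4(2\pi^2)^{1/3}}.
\end{equation*}

\begin{lemma}\label{lemma.ratio}
As $r\to0$, the following hold.
\begin{itemize}
\item[i)] If $\vol_g(B)<\infty$, then $I(r)/\vol_g(B_r)\to1+\alpha$.
\item[ii)] If $g$ is complete at the origin, then $I(r)/\vol_g(B\setminus B_r)\to-(1+\alpha)$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $a:=1+\alpha$, $L(r):=re^{\bar w(r)}$ and $\Phi:=\frac{\pi^2}{2}L^4$. Let $D(r):=\int_{\dB_r}e^{4w}\,d\sigma$, so that $D(r)\,dr$ is the volume of a thin shell. Lemma \ref{lemma.average} with $\lambda=3$ and $\lambda=4$ shows that
\begin{equation*}
I=(1+o(1))\,\Phi,\qquad D=(1+o(1))\,\frac{4\Phi}{r},\qquad \frac{rL'}{L}=a+o(1).
\end{equation*}
Since $\Phi'=4\Phi L'/L$, we obtain
\begin{equation}\label{eq.Phi}
\Phi'(r)=(a+o(1))\,D(r).
\end{equation}

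i) If the volume is finite, then $\Phi(r)/r$ is integrable near $0$, so $\Phi(r_n)\to0$ for some sequence $r_n\to0$. Integrating \eqref{eq.Phi} from $r_n$ to $r$ and letting $n\to\infty$ gives $\Phi(r)=(a+o(1))\vol_g(B_r)$, as claimed.

ii) If the volume is infinite, integrating \eqref{eq.Phi} from $r$ to $1$ gives $\Phi(r)=(-a+o(1))\vol_g(B\setminus B_r)$, as claimed. If it is finite, then i) shows that $a\geq0$ and $I(r)\to0$. The limit in ii) is then zero, and we only have to exclude $a>0$. In that case $rL'/L\to a$ would imply $L(r)\leq Cr^{a/2}$. By Lemma \ref{lemma.average} with $\lambda=1$, the mean $g$-length of the radial segments from $\dB$ to the origin would be
\begin{equation*}
\int_0^1\dashint_{\dB_r}e^w\,d\sigma\,dr\leq C\int_0^1\frac{L(r)}{r}\,dr<\infty.
\end{equation*}
One of these segments would have finite length, contradicting completeness.
\end{proof}

\section{The manifold case}\label{sect.manifold}

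\begin{proof}[Proof of Theorem \ref{thm.manifold}]
The inversion $x\mapsto x/\abs{x}^2$ identifies the end $E_i$ with $\overline{B}\setminus\{0\}$, carrying the conformal factor $e_i(x/\abs{x}^2)-2\log\abs{x}$. Filling in the origin adds a point $q_i$ to each end and produces a closed manifold $X$. Removing a point from a $4$-manifold lowers the Euler characteristic by one, so
\begin{equation*}
\chi(M)=\chi(X)-k.
\end{equation*}
Every point $p$ of $\Lambda:=\{q_1,\ldots,q_k,p_1,\ldots,p_\ell\}$ is now the centre of a chart in which $g=e^{2w_p}\abs{dx}^2$ satisfies \eqref{eq.hyp}. Let $\alpha_p$ be the number provided by Lemma \ref{lemma.dirac}. The inversion maps $\dB_r$ to $\dB_{1/r}$, so Lemma \ref{lemma.ratio} shows that the limits in the theorem exist and equal
\begin{equation}\label{eq.numu}
\nu_i=-1-\alpha_{q_i},\qquad \mu_j=\alpha_{p_j}.
\end{equation}

Choose $u\in C^\infty(X\setminus\Lambda)$ which agrees with $w_p$ near each $p\in\Lambda$. The metric $g_0:=e^{-2u}g$ equals $\abs{dx}^2$ near these points, so it extends smoothly to $X$. Away from $\Lambda$ we have \eqref{eq.Paneitz}. Near $\Lambda$ we have $P_{g_0}=\Lap^2$ and $Q_{g_0}=0$, and Lemma \ref{lemma.dirac} applies. Hence $u\in L^1(X,g_0)$ and
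\begin{equation*}
P_{g_0}u+2Q_{g_0}=2Q_ge^{4u}-8\pi^2\sum_{p\in\Lambda}\alpha_p\,\delta_p
\end{equation*}
as distributions on $X$. We test this against the function $1$. Since $P_{g_0}$ is formally self-adjoint and $P_{g_0}1=0$, the result is
\begin{equation*}
\int_XQ_{g_0}\,dV_{g_0}=\int_MQ_g\,dV_g-4\pi^2\sum_{p\in\Lambda}\alpha_p.
\end{equation*}
Inserting this into \eqref{eq.CGB} and using the conformal invariance of the Weyl term, we find
\begin{equation*}
\chi(M)-\frac{1}{32\pi^2}\int_M\big(\abs{W_g}_g^2+8Q_g\big)\,dV_g=-k-\sum_{p\in\Lambda}\alpha_p.
\end{equation*}
By \eqref{eq.numu}, this is \eqref{eq.main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.R4}]
Apply Theorem \ref{thm.manifold} to $M=\RR^4$ with $N=\overline{B}_2\setminus B$ and $k=\ell=1$, rescaling the coordinate on the end. The Weyl tensor vanishes. The denominators defining $\nu$ and $\nu_1$ differ by a constant, which does not affect the limit if the end has infinite volume. If its volume is finite, the common numerator tends to zero by Lemma \ref{lemma.ratio}\,i), and both limits vanish.
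\end{proof}

\begin{rem}
The sign of the scalar curvature was used only to prove \eqref{eq.growth}. Theorem \ref{thm.manifold} therefore remains true if the sign condition is replaced by \eqref{eq.growth} for each $w_p$. For Lemma \ref{lemma.dirac}, this growth condition cannot be relaxed to $O(r^3)$, as the function $w=\partial_1\log\abs{x}$ shows.
\end{rem}

{\fontsize{10}{11}\selectfont
}

\end{document}
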